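\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\def\R{\mathbb{R}}
\def\cS{\mathcal{S}}

\begin{document}

\title{\bf A short proof of symmetry breaking in the nonlinear Schr\"odinger equation with even potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the focusing nonlinear Schr\"odinger equation on the line, with an even potential that has a non-degenerate maximum at the origin. Kirr, Kevrekidis and Pelinovsky proved that its symmetric ground states undergo a symmetry-breaking bifurcation, which is a pitchfork under a transversality condition. We give a short proof of their theorem.

As long as the linearized operator has only one negative eigenvalue, the density of a symmetric state obeys a Poincar\'e inequality with an explicit constant. This inequality replaces both the concentration--compactness arguments and the asymptotic analysis of large states. A logarithmic change of unknown then makes the bifurcation equation analytic. The proof covers every power of the nonlinearity and needs no bound on the derivative of the potential.
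\end{abstract}

\section{Introduction}

Nonlinear Schr\"odinger (NLS) equations with double-well potentials describe Bose--Einstein condensates in split traps and light in coupled waveguides. When the nonlinearity is attractive, a small ground state is shared equally between the wells, while a large one prefers a single well. This paper concerns the transition between the two regimes for the equation
\begin{equation}\label{GP}
iu_t=-u_{xx}+V(x)u+f(u),\qquad f(u)=\sigma|u|^{2p}u,\qquad x\in\R,
\end{equation}
with $\sigma<0$ and $p>0$. The real potential $V$ satisfies:
\begin{itemize}
\item[(H1)] $V\in L^\infty(\R)$,
\item[(H2)] $V(x)\to0$ as $|x|\to\infty$,
\item[(H3)] $V$ is even,
\item[(H4)] $L_0=-\partial_x^2+V$ has a lowest eigenvalue $-E_0<0$, with normalized eigenfunction $\psi_0>0$,
\item[(M)] $V(x)=V(0)-\gamma x^2+o(x^2)$ as $x\to0$, for some $\gamma>0$.
\end{itemize}
Condition (M) holds at any non-degenerate maximum, with $\gamma=-V''(0)/2$.

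Standing waves $u=e^{iEt}\phi(x)$ with real $\phi\in H^2(\R)$ are the zeros of
\begin{equation}\label{stationary}
F(\phi,E)=(L_0+E)\phi+f(\phi).
\end{equation}
A positive solution is called a \emph{ground state}, and it is \emph{symmetric} if it is even. It is \emph{orbitally stable} if the solutions of \eqref{GP} that start close to it in $H^1$ remain close to $\{e^{i\theta}\phi:\theta\in\R\}$ for all $t\ge0$. The linearization at $(\phi,E)$ involves the operators
\begin{equation}\label{operators}
L_-=L_0+E-W,\qquad L_+=L_0+E-(2p+1)W,\qquad W=|\sigma||\phi|^{2p}.
\end{equation}
The map $F:H^2\times\R\to L^2$ is $C^1$, with $F=L_-\phi$ and $D_\phi F=L_+$.

We use the following standard facts. The operators $L_\pm$ depend continuously on $(\phi,E)$ and have essential spectrum $[E,\infty)$. Their eigenvalues below $E$ are simple, and the $n$-th eigenfunction has $n-1$ zeros. For even $\phi$ the eigenfunctions are alternately even and odd. In that case we let $\lambda$ be the bottom of the spectrum of $L_+$ on odd functions. It is the second eigenvalue of $L_+$ whenever $\lambda<E$.

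Kirr, Kevrekidis, Shlizerman and Weinstein \cite{KKSW} established symmetry breaking for widely separated wells, where it occurs at small amplitude. Jackson and Weinstein \cite{JW} treated a pair of Dirac wells. Aschbacher \emph{et al.} \cite{AFGST} obtained asymmetric minimizers for the Hartree equation. In the opposite direction, Jeanjean and Stuart \cite{JS} excluded bifurcations from the symmetric branch when $V$ increases for $x>0$.

The result for a general potential with a maximum at the origin is due to Kirr, Kevrekidis and Pelinovsky \cite[Theorem 1]{KKP}. Their proof uses concentration--compactness twice: to reach the endpoint of the branch, and to show that rescaled states converge to the NLS soliton as $E\to\infty$. It continues with a reduction of Floer--Weinstein type \cite{FW} at the soliton and a fourth-order expansion of $\lambda$. The pitchfork needs a further delicate analysis, because $f$ is not smooth at zero. Kirr and Natarajan \cite{KN} extended this strategy to higher dimensions, which we do not consider. We know of no other proof.

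We prove the theorem of \cite{KKP} in the following form.

\begin{theorem}\label{th:main}
Let $\sigma<0$ and $p>0$, and assume {\rm(H1)--(H4)} and {\rm(M)}. There are $E_*\in(E_0,\infty)$ and $\epsilon>0$ such that the symmetric ground states bifurcating from $(0,E_0)$ form a $C^1$ curve $E\mapsto\psi_E\in H^2$, $E_0<E<E_*+\epsilon$, with the following properties.
\begin{itemize}
\item[(i)] We have $\lambda(E)\ge0$ for $E\le E_*$, and at $E_*$ the second eigenvalue $\lambda(E)$ of $L_+(\psi_E,E)$ crosses zero. Every neighborhood of $(\psi_{E_*},E_*)$ in $H^2\times\R$ contains asymmetric ground states.

\item[(ii)] If $\lambda'(E_*)\ne0$, the real solutions near $(\psi_{E_*},E_*)$ form exactly two analytic curves, which are orthogonal at that point. One is the symmetric branch. The other consists of ground states, asymmetric for $a\ne0$, and has the form
\begin{equation}\label{branch}
E(a)=E_*+\frac Q2a^2+O(a^4),\qquad \phi(a)=\psi_{E_*}+a\phi_*+O(a^2).
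\end{equation}
Here $\phi_*$ is a normalized element of the kernel of $L_*=L_+(\psi_{E_*},E_*)$, and
\begin{equation}\label{defQ}
Q=\frac{\big\langle f''(\psi_{E_*})\phi_*^2,\,L_*^{-1}\big(f''(\psi_{E_*})\phi_*^2\big)\big\rangle-\frac13\big\langle f'''(\psi_{E_*})\phi_*^3,\phi_*\big\rangle}{\lambda'(E_*)},
\end{equation}
where $L_*$ is inverted on even functions.

\item[(iii)] The states $\psi_E$ are orbitally unstable for $E_*<E<E_*+\epsilon$. In case {\rm(ii)}, for small $a\ne0$, the state $\phi(a)$ is orbitally stable if $Q>0$ and $\|\phi(a)\|_{L^2}$ is a strictly increasing function of $E(a)$. It is orbitally unstable if this norm is a strictly decreasing function of $E(a)$, or if $Q<0$.
\end{itemize}
\end{theorem}

Inserting $f(s)=\sigma s^{2p+1}$ in \eqref{defQ} gives the expression for $Q$ in \cite{KKP}. Two hypotheses of that paper are absent here: $xV'\in L^\infty$ and, for the pitchfork, $p\ge1/2$. In \cite{KKP}, $E_*$ is constructed as the first zero of $\lambda$, while we take the first zero at which $\lambda$ changes sign. The two agree whenever the first zero is a crossing, in particular when $\lambda'\neq0$ there.

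Section \ref{se:cont} rests on the identity $(2p+1)L_-=L_++2p(L_0+E)$. While $\lambda\ge0$, it gives $L_-$ a spectral gap proportional to $E-E_0$, which confines $\psi_E$ to a distance of order $(E-E_0)^{-1/2}$ from the origin. For bounded $E$ this yields compactness. For large $E$ it puts the state on top of the potential barrier, where the translation mode $\psi_E'$ is a negative direction of $L_+$, contradicting $\lambda\ge0$. In Section \ref{se:bif} we write $\phi=\psi_{E_*}e^h$ and obtain one analytic scalar equation. Section \ref{se:stab} applies the classical stability criteria.

Several ingredients are borrowed. The overall plan, to continue the branch and rule out large $E$, is that of \cite{KKP}. The ground state substitution, the logarithmic variable and the role of the translation mode are classical. Our computation of the critical eigenvalue follows the exchange of stability argument of Crandall and Rabinowitz \cite{CR2}. For a critical problem on bounded domains, Chang, Liu and Yan \cite{CLY} derive a weighted Poincar\'e inequality and a second moment bound from a Morse index restriction. Akahori \emph{et al.} \cite{ABIK} use positivity and decay estimates to treat low powers in a pitchfork of line solitons.

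Throughout, $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to $L^2(\R)$, and $\langle L_\pm v,v\rangle$ denotes the quadratic form on $H^1$.

\section{Continuation of symmetric ground states}\label{se:cont}

In this section we follow the symmetric branch until $\lambda$ turns negative. The main task is to control the set
$$
\cS=\{(\psi,E):\ \psi\ \text{is a symmetric ground state with}\ \lambda\ge0\}.
$$
We start with pointwise bounds that hold for every ground state.

\begin{lemma}\label{le:point}
Let $(\psi,E)$ be a ground state and $k^2=E+\|V\|_{L^\infty}$. Then
\begin{equation}\label{point}
0<E-E_0\le\|W\|_{L^\infty}\le(2p+2)k^2,\qquad |\psi'|\le k\psi,\qquad |\psi''|\le(2p+3)k^2\psi.
\end{equation}
If $\psi$ is even, there are $C,c>0$, depending on $\psi$, such that
\begin{equation}\label{decay}
\psi(y)\le Ce^{-c(y-x)}\psi(x),\qquad 0\le x\le y.
\end{equation}
\end{lemma}

\begin{proof}
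Pairing the equation with $\psi_0$ gives $(E-E_0)\langle\psi,\psi_0\rangle=\langle W\psi,\psi_0\rangle$, which proves the first two inequalities.

Next, $m=(k^2-\partial_x^2)\psi$ satisfies $m\ge W\psi>0$, and $\psi=K*m$ with $K(x)=e^{-k|x|}/(2k)$. Since $|K'|=kK$, we get $|\psi'|\le k\psi$. Hence $\psi(x-y)\ge e^{-k|y|}\psi(x)$, and
$$
\psi(x)\ge W(x)\psi(x)\int K(y)e^{-(2p+1)k|y|}\,dy=\frac{W(x)\psi(x)}{(2p+2)k^2}.
$$
This bounds $W$, and then $\psi''=(V+E-W)\psi$ bounds $\psi''$.

Finally, let $c^2=E/2$. On some half-line $[R,\infty)$ we have $\psi''\ge c^2\psi$. There $e^{-cx}(\psi'+c\psi)$ is nondecreasing and tends to zero, so $\psi'\le-c\psi$. Together with $\psi'\le k\psi$ on $[0,R]$, this gives \eqref{decay}.
\end{proof}

The next lemma is the key estimate.

\begin{lemma}\label{le:moments}
Let $(\psi,E)\in\cS$, $N=\|\psi\|^2$ and $\kappa^2=\frac{2p}{2p+1}(E-E_0)$. Then
\begin{equation}\label{moments}
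\int x^2\psi^2\,dx\le\frac N{\kappa^2},\qquad \int x^4\psi^2\,dx\le\frac{4N}{\kappa^4}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{operators},
$$
(2p+1)L_-=L_++2p(L_0+E).
$$
We have $L_0\ge-E_0$, and $L_+\ge0$ on odd functions. Thus $L_-\ge\kappa^2$ on odd functions. Let $\eta=x$ or $\eta=x|x|$. Then $\eta\psi$ is odd, and it lies in $H^1$ by Lemma \ref{le:point}. Pairing $L_-\psi=0$ with $\eta^2\psi$ gives the equality in
$$
\kappa^2\int\eta^2\psi^2\,dx\le\langle L_-(\eta\psi),\eta\psi\rangle=\int(\eta')^2\psi^2\,dx.
$$
The two choices of $\eta$ yield the two bounds in turn.
\end{proof}

\begin{proposition}\label{pr:compact}
The parameter $E$ is bounded on $\cS$. For each $E_1>E_0$, the set $\cS\cap\{E\ge E_1\}$ is compact in $H^2\times\R$.
\end{proposition}

\begin{proof}
Let $(\psi,E)\in\cS$. Multiply $\psi''=(V+E-W)\psi$ by $\psi''$ and integrate by parts, using $(W\psi)'=(2p+1)W\psi'$:
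$$
\int(\psi'')^2dx=\int V\psi\psi''\,dx-\int\big(E-(2p+1)W\big)(\psi')^2dx.
$$
Since $\psi'\in H^1$ is odd, it follows that
\begin{equation}\label{translation}
0\le\langle L_+\psi',\psi'\rangle=\int V\big(\psi\psi''+(\psi')^2\big)dx=\frac12\int V(\psi^2)''\,dx.
\end{equation}
Write $V=V(0)-\gamma x^2+U$. By (M) and (H1), for every $\delta>0$ there is $C_\delta$ such that $|U|\le\delta x^2+C_\delta x^4$ on $\R$. The polynomial $V(0)-\gamma x^2$ contributes exactly $-\gamma N$ to \eqref{translation}. By \eqref{point}, $\frac12|(\psi^2)''|\le(2p+4)k^2\psi^2$. Therefore \eqref{moments} implies
$$
\gamma\le(2p+4)\,\frac{k^2}{\kappa^2}\Big(\delta+\frac{4C_\delta}{\kappa^2}\Big).
$$
As $E\to\infty$, we have $\kappa\to\infty$ and $k^2/\kappa^2\to(2p+1)/(2p)$. If $\delta$ is fixed small enough, the inequality fails for all large $E$. Hence $E$ is bounded on $\cS$.

On $\cS\cap\{E\ge E_1\}$ the quantities $k$ and $1/\kappa$ are now bounded, and so is $\|\psi\|_{L^\infty}$, by \eqref{point}. By \eqref{moments}, the interval $|x|\le2/\kappa$ carries at least three quarters of $N$, so $N$ is bounded. Thus $\|\psi'\|\le k\|\psi\|$ and $\|x\psi\|$ are bounded too. By Rellich's theorem, every sequence in the set has a subsequence along which $E$ converges and $\psi$ converges in $L^2\cap L^\infty$. The equation upgrades this to convergence in $H^2$.

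The limit is an even, nonnegative solution with $\lambda\ge0$. It is nonzero because $\|W\|_{L^\infty}\ge E_1-E_0$. It is positive because a zero would be a double zero of a solution of the linear equation $L_-\psi=0$.
\end{proof}

\begin{proposition}\label{pr:branch}
There are a finite $E_*>E_0$ and $\epsilon>0$ such that the symmetric ground states bifurcating from $(0,E_0)$ form a $C^1$ curve $\psi_E$, $E_0<E<E_*+\epsilon$. Moreover, $\lambda\ge0$ on $(E_0,E_*]$, and $\lambda<0$ at points arbitrarily close to $E_*$. In particular $\lambda(E_*)=0$.
\end{proposition}

\begin{proof}
We first note that a nonzero real solution close to a ground state, or to $(0,E_0)$, has no zeros. Indeed, at such a base point all the spectrum of $L_-$ except its lowest eigenvalue is positive. This persists nearby, so $L_-\phi=0$ makes $\phi$ the first eigenfunction.

At a point of $\cS$, the first eigenvalue of $L_+$ is negative, since $\langle L_+\psi,\psi\rangle=-2p\int W\psi^2dx<0$. Any other eigenvalue with an even eigenfunction is larger than $\lambda\ge0$. So $L_+$ is invertible on even functions. By the implicit function theorem, the even solutions near any point of $\cS$ form a $C^1$ graph over $E$, and they are ground states.

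The operator $L_0+E_0$ has kernel $\R\psi_0$ and range $\{\psi_0\}^\perp$. By the theorem on bifurcation from a simple eigenvalue \cite[Theorem 1.7]{CR1}, the nonzero even solutions near $(0,E_0)$ form a continuous curve $(s\psi_0+o(s),E(s))$, $s\ne0$, with $E(0)=E_0$. For small $s>0$ they are positive and, by continuity, have $\lambda>0$. They therefore lie in $\cS$. Then $E(s)$ is locally injective and larger than $E_0$, so this arc is a graph $\psi_E$ over an interval to the right of $E_0$.

Let $(E_0,E_*)$ be the largest interval to which the graph extends continuously within $\cS$. By Proposition \ref{pr:compact}, $E_*$ is finite and the graph has a limit point in $\cS$ with $E=E_*$. The local graph through this point meets ours at some $E<E_*$. By local uniqueness they agree on their common interval, which extends $\psi_E$ beyond $E_*$. By maximality, $\lambda$ cannot be nonnegative on any interval $(E_*,E_*+\delta)$.
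\end{proof}

\begin{remark}
The argument is quantitative. If $V\in C^4$ has bounded derivatives, then $V''(x)\le V''(0)+\frac12\|V^{(4)}\|_{L^\infty}x^2$, and \eqref{translation} reads $\int V''\psi^2dx\ge0$. The first bound in \eqref{moments} then gives
$$
E_*\le E_0+\frac{2p+1}{4p}\,\frac{\|V^{(4)}\|_{L^\infty}}{|V''(0)|}.
$$
This applies to the double well $V=-{\rm sech}^2(x+s)-{\rm sech}^2(x-s)$ of \cite{KKP} whenever $\cosh^2s>3/2$.
\end{remark}

\section{Bifurcation of asymmetric ground states}\label{se:bif}

In this section we prove parts (i) and (ii) of Theorem \ref{th:main}. Write $\psi=\psi_{E_*}$ and $W=|\sigma|\psi^{2p}$. The kernel of $L_*$ is spanned by a normalized odd function $\phi_*$. Fix an odd $\zeta\in C_c^\infty(\R)$ with $\langle\zeta,\phi_*\rangle=1$. We use the Lyapunov--Schmidt reduction in the form
\begin{equation}\label{LS}
F(\phi,E)=\beta\zeta,\qquad\langle\phi,\phi_*\rangle=a.
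\end{equation}
The linearization in $(\phi,\beta)$ at $(\psi,0)$ is
\begin{equation}\label{lin}
(v,b)\mapsto\big(L_*v-b\zeta,\ \langle v,\phi_*\rangle\big).
\end{equation}
It is an isomorphism from $H^2\times\R$ onto $L^2\times\R$, because $L_*$ has range $\{\phi_*\}^\perp$. So for $(a,E)$ near $(0,E_*)$, system \eqref{LS} has a unique solution $\phi=\Phi(a,E)$, $\beta=\beta(a,E)$ near $(\psi,0)$. The real zeros of $F$ near $(\psi,E_*)$ correspond exactly to the zeros of $\beta$.

So far $\Phi$ and $\beta$ are only known to be $C^1$. To do better, we solve \eqref{LS} a second time in the space $X=\{h\in C^1(\R):h'\in W^{1,\infty}\}$, with norm $\|h\|_X=|h(0)|+\|h'\|_{L^\infty}+\|h''\|_{L^\infty}$. Its elements may grow linearly, which accommodates the change of decay rate with $E$.

\begin{lemma}\label{le:analytic}
Near $(0,E_*)$ we have $\Phi=\psi e^{h}$, where $(a,E)\mapsto h\in X$ is real analytic. The maps $\beta\in\R$, $\Phi\in H^2$ and $\Phi^q\in L^2\cap L^\infty$, for any $q>0$, are real analytic.
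\end{lemma}

\begin{proof}
Since $|h(x)|\le\|h\|_X(1+|x|)$, we have, with $c$ from \eqref{decay},
$$
\psi^q\,\frac{|qh|^n}{n!}\le\Big(\frac{2\|h\|_X}{c}\Big)^n\psi^qe^{qc(1+|x|)/2}.
$$
The function $\psi^qe^{qc|x|/2}$ lies in $L^2\cap L^\infty$. Hence $h\mapsto\psi^qe^{qh}$ is analytic from the ball $\|h\|_X<c/2$ to $L^2\cap L^\infty$. As $\rho=\psi'/\psi$ and $\psi''/\psi$ are bounded, $h\mapsto\psi e^h$ is also analytic into $H^2$.

Put $\phi=\psi e^h$ in \eqref{LS} and divide the first equation by $\phi$:
\begin{equation}\label{log}
Th-(h')^2+E-E_*-W(e^{2ph}-1)=\beta\,\frac{\zeta}{\psi}\,e^{-h},\qquad\langle\psi e^h,\phi_*\rangle=a,
\end{equation}
where $Th=-h''-2\rho h'=-\psi^{-2}(\psi^2h')'$. Since $\zeta$ has compact support, this system is analytic in $(h,\beta,a,E)$, with values in $L^\infty\times\R$.

The kernel of $T:X\to L^\infty$ consists of the constants, and its range is $\{w:\int\psi^2w\,dx=0\}$. Indeed, for such $w$ the equation $Th=w$ is solved by
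$$
h'(x)=\frac1{\psi(x)^2}\int_x^\infty\psi^2w\,dy=-\frac1{\psi(x)^2}\int_{-\infty}^x\psi^2w\,dy.
$$
This function is bounded by \eqref{decay}, and then so is $h''$. Thus $T$ is Fredholm of index zero. The map $h\mapsto Wh$ is compact from $X$ to $L^\infty$, by the Arzel\`a--Ascoli theorem and \eqref{decay}. So the linearization of \eqref{log} in $(h,\beta)$ at $(0,0)$ is also Fredholm of index zero. It is injective, because an element $(h,b)$ of its kernel gives an element $(\psi h,b)$ of the kernel of \eqref{lin}. Hence it is an isomorphism.

The analytic implicit function theorem \cite{BT} now solves \eqref{log} near $(a,E)=(0,E_*)$. By uniqueness in \eqref{LS}, the resulting pair $(\psi e^h,\beta)$ is the one found before.
\end{proof}

By uniqueness, $\Phi(0,E)=\psi_E$. The reflection $x\mapsto-x$ changes the signs of both $a$ and $\beta$ in \eqref{LS}. Therefore
\begin{equation}\label{factor}
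\beta(a,E)=a\,g(a,E),\qquad g\ \text{analytic and even in}\ a.
\end{equation}
Differentiating \eqref{LS} in $a$ gives
\begin{equation}\label{first}
L_+(\Phi,E)\,\Phi_a=\beta_a\zeta,\qquad\langle\Phi_a,\phi_*\rangle=1.
\end{equation}
At $(0,E_*)$ this forces $\beta_a=0$ and $\Phi_a=\phi_*$.

Let $\mu(a,E)$ be the second eigenvalue of $L_+(\Phi,E)$, and $\chi$ its normalized eigenfunction close to $\phi_*$. Both are analytic, since $\Phi^{2p}\in L^\infty$ is. Pairing \eqref{first} with $\chi$ gives $\mu\langle\Phi_a,\chi\rangle=\beta_a\langle\zeta,\chi\rangle$. Both brackets equal $1$ at $(0,E_*)$, so
\begin{equation}\label{mu}
\mu(a,E)=(1+o(1))\,\beta_a(a,E)\qquad\text{as}\ (a,E)\to(0,E_*).
\end{equation}
In particular $\lambda(E)=(1+o(1))\,g(0,E)$ and $\lambda'(E_*)=g_E(0,E_*)$.

\begin{proof}[Proof of Theorem \ref{th:main}(i)]
By Proposition \ref{pr:branch}, the analytic function $\lambda$ is nonnegative to the left of $E_*$ and takes negative values arbitrarily close to $E_*$. So $E_*$ is an isolated zero, with $\lambda>0$ on its left and $\lambda<0$ on its right. For each small $\delta>0$ we then have
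$$
g(a,E_*-\delta)>0>g(a,E_*+\delta)
$$
at $a=0$, and hence for all small $a$. Thus $g(a,E)=0$ for some $E$ with $|E-E_*|<\delta$. The corresponding $\Phi(a,E)$ is a ground state. If $a\ne0$ it is not even, because $\langle\Phi,\phi_*\rangle=a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}(ii)]
Now $g_E(0,E_*)=\lambda'(E_*)\neq0$. So the zeros of $g$ near $(0,E_*)$ form an analytic graph $E=E(a)$, even in $a$. By \eqref{factor}, the solutions near $(\psi,E_*)$ are exactly $\psi_E$ and $\phi(a)=\Phi(a,E(a))$. The tangents of these curves at $(\psi,E_*)$ are $(\partial_E\psi_E,1)$ and $(\phi_*,0)$, which are orthogonal by parity. The expansions \eqref{branch} hold with
$$
Q=E''(0)=-\frac{g_{aa}(0,E_*)}{g_E(0,E_*)}=-\frac{\beta_{aaa}(0,E_*)}{3\lambda'(E_*)}.
$$
It remains to differentiate \eqref{LS} two and three times in $a$ at $(0,E_*)$. By Lemma \ref{le:analytic}, $f(\Phi)$ is analytic in $L^2$, and the chain rule applies pointwise because $\Phi>0$. Each $a$-derivative of $\Phi=\psi e^h$ at this point is bounded by $\psi$ times a polynomial in $|x|$, so every term below lies in $L^2$. As $\beta_{aa}(0,E_*)=0$, we get $\langle\Phi_{aa},\phi_*\rangle=0$ and
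$$
L_*\Phi_{aa}+f''(\psi)\phi_*^2=0,\qquad
L_*\Phi_{aaa}+3f''(\psi)\phi_*\Phi_{aa}+f'''(\psi)\phi_*^3=\beta_{aaa}\zeta.
$$
Solving the first equation for $\Phi_{aa}$ and pairing the second with $\phi_*$ gives \eqref{defQ}.
\end{proof}

\section{Orbital stability of the symmetric and asymmetric states}\label{se:stab}

In this section we prove part (iii) of Theorem \ref{th:main}, using the same classical criteria as \cite{KKP}. Equation \eqref{GP} is locally well posed in $H^1$ \cite{Caz}, and at a ground state $L_-\ge0$ with kernel $\R\phi$.

\begin{proposition}[\cite{W,GSS,Gr}]\label{pr:criteria}
Let $(\phi,E)$ be a ground state at which $L_+$ is invertible. Let $N$ be the squared $L^2$ norm along the $C^1$ curve of real solutions through it.
\begin{itemize}
\item[(a)] If $L_+$ has exactly one negative eigenvalue, then $\phi$ is orbitally stable when $dN/dE>0$ and orbitally unstable when $dN/dE<0$.
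\item[(b)] If $L_+$ has two negative eigenvalues, then the linearized operator $A(v_1+iv_2)=L_-v_2-iL_+v_1$ has an eigenvalue $\nu>0$, and $\phi$ is orbitally unstable.
\end{itemize}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{th:main}(iii)]
Near $(\psi_{E_*},E_*)$, the first eigenvalue of $L_+$ is negative and the spectrum above the second eigenvalue $\mu$ is positive. So (a) applies when $\mu>0$, and (b) when $\mu<0$. On the symmetric branch $\mu=\lambda<0$ just beyond $E_*$, which gives instability.

On the asymmetric branch $g=0$, so $\beta_a=ag_a=-aE'(a)g_E$. Since $\lambda'(E_*)<0$, formula \eqref{mu} becomes
$$
\mu(a,E(a))=\big(|\lambda'(E_*)|+o(1)\big)\,aE'(a).
$$
If $Q<0$, then $\mu<0$ for small $a\ne0$, and $\phi(a)$ is unstable.

Suppose now that $N(a)=\|\phi(a)\|^2$ is a strictly monotone function of $E(a)$. Then the analytic functions $E(a)$ and $N(a)$ are not constant, so $E'(a)$, $N'(a)$ and $\mu$ are nonzero for small $a\ne0$. If $Q>0$ and $N$ increases with $E$, then $\mu>0$ and $dN/dE>0$, so $\phi(a)$ is stable. If $N$ decreases with $E$, then $dN/dE<0$, and $\phi(a)$ is unstable by (a) or (b), according to the sign of $\mu$. This completes the proof of Theorem \ref{th:main}.
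\end{proof}

\begin{remark}
In (b), the step from the eigenvalue $\nu$, found in \cite{Gr}, to orbital instability is often carried out for smoother nonlinearities. We check that it holds for all $p>0$. We use \cite[Theorem 5.1.5]{Henry}: if a continuous map of a Banach space has the form $Mv+O(\|v\|^{1+\alpha})$ near zero, with $\alpha>0$ and $M$ a bounded operator of spectral radius greater than one, then zero is an unstable fixed point.

Set $u=e^{iEt}(\phi+v)$. Then $v_t=Av-i\,r(\phi,v)$, where $r(s,z)=f(s+z)-f(s)-Df(s)z$, and $A$ generates a $C_0$ group on $H^1$. Let $\alpha=\min(1,2p)$. For bounded $s>0$ and $z$, we have $|D_zr|\le C|z|^\alpha$ and $|r|\le C|z|^{1+\alpha}$. Since $r$ is homogeneous, Euler's identity gives $|s\,\partial_sr|\le C|z|^{1+\alpha}$. With $|\phi'|\le k\phi$, this yields $\|r(\phi,v)\|_{H^1}\le C\|v\|_{H^1}^{1+\alpha}$ for small $v$. By Duhamel's formula, the time-one map is $e^Av+O(\|v\|_{H^1}^{1+\alpha})$.

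After this map, rotate the phase of $\phi+v$ so that $\int\phi(\phi+v)\,dx>0$. We obtain a map of $\Sigma=\{v\in H^1:\int\phi\,{\rm Im}\,v\,dx=0\}$ of the form $Pe^Av+O(\|v\|_{H^1}^{1+\alpha})$, where $P$ projects onto $\Sigma$ along $i\phi$. As $A(i\phi)=0$, the operator $Pe^A$ has the eigenvalue $e^\nu>1$ on $\Sigma$. So zero is an unstable fixed point, whereas orbital stability of $\phi$ would make it a stable one.
\end{remark}

\end{document}
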